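\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\BH}{\mathbf H}
\newcommand{\BG}{\mathtt G}
\newcommand{\Gfam}{\mathfrak G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gs}{\mathfrak g}
\newcommand{\nq}{\mathsf q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hpar}{H^1_{\mathrm{par}}}
\newcommand{\ol}{\overline}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
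\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Explicit Hypergeometric Modularity without Supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grove, Long, Rosen and Tu evaluated a family of length-$4$ hypergeometric character sums, at ordinary split primes, in terms of explicit Hecke eigenforms of weight $4$. We give a short proof which uses no $p$-adic analysis and also covers the non-ordinary primes. Counting roots of quadratic equations turns each sum into a twisted second moment of a family of elliptic curves, and the Eichler--Shimura relation evaluates this moment. We then deduce their description of the associated representations of $G_\Q$ without appealing to the modularity of rigid Calabi--Yau threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

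\section{Introduction}

In \cite{GLRT}, Grove, Long, Rosen and Tu applied the Explicit Hypergeometric Modularity Method of \cite{AGLT} to the data
\[
\varkappa(d,e)=\left\{\left\{\tfrac1d,\tfrac{d-1}d,\tfrac1e,\tfrac{e-1}e\right\},\{1,1,1,1\}\right\},\qquad d,e>1 .
\]
They matched the character sums $\BH(\varkappa(d,e);1;\fp)$ with the Fourier coefficients of explicit cusp forms. The case $d=e=2$ goes back to Ahlgren and Ono \cite{AO}. The data defined over $\Q$ had been treated by Long, Tu, Yui and Zudilin \cite{LTYZ}, through the modularity of rigid Calabi--Yau threefolds.

The proof in \cite{GLRT} compares each side with a truncated hypergeometric series. It uses formal group laws, the $p$-adic gamma function, Dwork's unit roots, and the supercongruences of \cite[Theorem 2.3]{AGLT}. Archimedean bounds, an integrality argument, and a computation for $p\le 23$ then turn a congruence modulo $p^2$ into an equality. Our goal is to compare the two sides directly.

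For $d=2,3,4$, put
\[
M_d=8,\ 12,\ 24\qquad\text{and}\qquad c_d=16,\ -27,\ -64,
\]
respectively. Thus $c_d$ is the number $-C_1(d)/4$ of \cite{GLRT}. For a divisor $e>1$ of $M_d$, let $M=\operatorname{lcm}(d,e)$, and let $\Gfam_{d,e}$ be the space introduced in \cite{GLRT}; we recall it in \S\ref{sec:forms}. By a Hecke eigenform we mean an eigenform of all $T_p$ with $p\nmid de$. We write $a_n(g)$ for the Fourier coefficients of $g$, and call $g$ normalized if $a_1(g)=1$.

\begin{theorem}\label{thm:H}
Let $d\in\{2,3,4\}$, and let $e>1$ divide $M_d$. Then $\Gfam_{d,e}$ is a space of weight-$4$ cusp forms of dimension $\varphi(e)$. It is stable under $T_p$ for $p\nmid de$, and it contains a normalized Hecke eigenform. For every such eigenform $g$, every prime $p\equiv1\pmod M$, and every prime $\fp$ of $\Z[\zeta_M]$ above $p$,
\[
\BH(\varkappa(d,e);1;\fp)=\varepsilon_{d,e}(p)\,a_p(g)+(-1)^{\frac{p-1}d+\frac{p-1}e}\,p,
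\]
where $\varepsilon_{d,e}(p)\in\{\pm1\}$ is congruent to $c_d^{(1-p)/e}$ modulo $p$.
\end{theorem}

This is \cite[Theorem 1.1]{GLRT} with the hypothesis $p\nmid a_p(g)$ removed.

Let $\chi_c$ be the character of $\Q(\sqrt c)$, and put $\varsigma(n)=\chi_{-1},\chi_{-3},\chi_{-2},\chi_{-1}$ for $n=2,3,4,6$. When $e\in\{2,3,4,6\}$, the datum $\varkappa(d,e)$ has an associated semisimple $\ell$-adic representation $\eta^{\mathrm{BCM}}_{\varkappa(d,e),\ell,1}$ of $G_\Q$. It is characterized by its Frobenius traces at the primes $p\nmid de\ell$, which are the sums $\BH(\varkappa(d,e);1;\F_p)$ of Beukers, Cohen and Mellit \cite{BCM}. We normalize the representation $\rho_f$ of an eigenform $f$ and the cyclotomic character $\epsilon_\ell$ so that their traces at the same elements are $a_p(f)$ and $p$.

\begin{theorem}\label{thm:Galois}
Let $d\in\{2,3,4\}$, and let $e\in\{2,3,4,6\}$ divide $M_d$. If $\{d,e\}=\{3,4\}$, put $f^\sharp_{d,e}=\eta(3\tau)^8$. Otherwise take $g_{d,e}$ from Table~\ref{tab:forms}, and put $f^\sharp_{2,e}=g_{2,e}$ and $f^\sharp_{d,e}=\chi_{-d}\otimes g_{d,e}$ for $d=3,4$. Then $f^\sharp_{d,e}$ is a Hecke eigenform, and
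\[
\eta^{\mathrm{BCM}}_{\varkappa(d,e),\ell,1}\cong\rho_{f^\sharp_{d,e}}\oplus\varsigma(d)\varsigma(e)\epsilon_\ell .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{GLRT}, with one correction. The statement printed there takes $f^\sharp_{d,e}=\chi_{-d}\otimes g_{d,e}$ also when $\{d,e\}=\{3,4\}$, although its proof arrives at $\eta(3\tau)^8$. The latter is the right form. Indeed $\BH(\varkappa(4,3);1;\F_7)=13$ forces $a_7=20$, while the printed recipe gives $-20$ for $(4,3)$ and $-18\sqrt{-3}$ for $(3,4)$.
\end{remark}

For example, when $(d,e)=(4,4)$ we may take
\[
g=\frac{\eta(4\tau)^{10}}{\eta(8\tau)^2}+8\,\frac{\eta(8\tau)^{10}}{\eta(4\tau)^2}=\nq+8\nq^3-10\nq^5+16\nq^7+\cdots ,
\]
where $\nq=\exp(2\pi\sqrt{-1}\,\tau)$. The prime $5$ is not ordinary for $g$, and Theorem~\ref{thm:H} gives the value $-10+5=-5$ there.

The earlier work closest to our method is that of Li, Long and Tu \cite{LLT} and of Hoffman, Li, Long and Tu \cite{HLLT}. The first combines the finite field Clausen formula of Evans and Greene \cite{EG} with Galois representations. The second, following Scholl \cite{Scholl}, obtains Hecke traces as sums of hypergeometric values from the cohomology of modular curves. Splitting such cohomology along a Kummer cover is familiar from the study of noncongruence forms, as in \cite{ALL}. We borrow these ideas, but not the theorems of these papers. What we add is a finite field version of the contour integral used in \cite[\S2.1]{GLRT}, where it is credited to Zagier \cite{Zagier}, and a short way to extract a single Hecke eigenvalue from it. The substantial results that we quote are Grothendieck's formulas for sheaves on a curve and Deligne's theorems on modular forms. Both already underlie the representations and bounds used in \cite{GLRT}.

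We fix notation and outline the argument in \S\ref{sec:background}. The spaces $\Gfam_{d,e}$ are treated in \S\ref{sec:forms}, and the character sum identity in \S\ref{sec:sums}. Both theorems are proved in \S\ref{sec:modularity}. Two questions are raised in \S\ref{sec:future}. The appendix holds the numerical data for Theorem~\ref{thm:Galois}; Theorem~\ref{thm:H} needs none.

\section{The method and its background}\label{sec:background}

\subsection{Finite field background}
Let $q$ be an odd prime power and $\phi$ the quadratic character of $\F_q^\times$. All multiplicative characters vanish at $0$. We write $\gs$ and $J$ for Gauss and Jacobi sums. For nontrivial characters $A,B$ and $t\ne0$, put
\[
b_A(\chi)=\frac{\gs(A\chi)\gs(\ol A\chi)\gs(\ol\chi)^2}{\gs(A)\gs(\ol A)},\qquad
H_A(t)=\frac1{1-q}\sum_\chi b_A(\chi)\chi(t),
\]
and
\begin{equation}\label{eq:conv}
H_{A,B}=\frac1{1-q}\sum_\chi b_A(\chi)b_B(\chi)=-\sum_{t\ne0}H_A(t)H_B(1/t).
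\end{equation}
The last equality is orthogonality of characters. These sums do not change if $A$ or $B$ is inverted. By definition, $\BH(\varkappa(d,e);1;\fp)=H_{A,B}$, where $A$ and $B$ are the $d$th and $e$th power residue symbols modulo $\fp$.

If $A$ has order $n\in\{2,3,4,6\}$, then $b_A$ and $H_A$ depend only on $n$, and we call them $b_n$ and $H_n$. They are extended to all $q$ prime to $n$ in \cite[Theorem 1.3]{BCM}; see \eqref{eq:BCM} below. Consider the elliptic curves
\begin{align*}
E_{2,t}&:\ y^2=x(1-x)(x-t), & E_{3,t}&:\ y^2+xy+\tfrac t{27}y=x^3,\\
E_{4,t}&:\ y^2+xy=x^3+\tfrac t{64}x, & E_{6,t}&:\ y^2+xy=x^3-\tfrac t{432}.
\end{align*}
We use the known point counts
\begin{equation}\label{eq:count}
H_n(t)=q+1-\#E_{n,t}(\F_q)\qquad(t\ne0,1).
\end{equation}
For $n=2$ this is \cite[Theorem 1.2]{BCM}. For $n=3,4,6$ it is \cite[Theorem 1.5]{BCM}, applied to the curves
\[
ab(1-a-b)=\tfrac t{27},\qquad ab^2(1-a-b)=\tfrac t{64},\qquad a^2b^3(1-a-b)=\tfrac t{432},
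\]
which become $E_{n,t}$ under $(a,b)=(x^2/y,-y/x)$.

\subsection{Modular background}
Fix $d\in\{2,3,4\}$, and put $N=6-d$ and $c=c_d$. Let $k=2,3,2$ be the prime dividing $d$; it is also the only prime dividing $N$. Write $\eta_m=\eta(m\tau)$ and $\vartheta=\sum_{m,n\in\Z}\nq^{m^2+mn+n^2}$. Table~\ref{tab:modular} lists a classical Hauptmodul $h=\nq+\cdots$ for $\Gamma_0(N)$, a form $\Phi\in M_4(\Gamma_0(N))$, and the classical expression for $j(k\tau)$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
d&h&\Phi&j(k\tau)\\\hline
2&\eta_1^8\eta_4^{16}/\eta_2^{24}&\eta_2^{16}/\eta_4^8&(1-16h+256h^2)^3/\bigl(h^2(1-16h)^2\bigr)\\
3&\eta_3^{12}/\eta_1^{12}&\vartheta\,\eta_1^9/\eta_3^3&(1+27h)(1+3h)^3/h^3\\
4&\eta_2^{24}/\eta_1^{24}&\eta_1^{16}/\eta_2^8&(1+16h)^3/h^2
\end{array}
\]
\caption{Modular data on $\Gamma_0(6-d)$}\label{tab:modular}
\end{table}

The points $h=0$ and $h=\infty$ are cusps. The point $h=1/c$ is the third cusp if $d=2$, and the elliptic point if $d=3,4$. Measured in local coordinates on $X_0(N)$, the form $\Phi$ has order $1$ at $h=\infty$, order $4/d-1$ at $h=1/c$, and no other zeros.

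We also use the coordinate $z$ on $X_0(N)$ given by $ch=z/(z-1)$. Computing $j(E_{d,z})$ from the Weierstrass equation gives the last column of Table~\ref{tab:modular}, so
\begin{equation}\label{eq:j}
j(E_{d,z(\tau)})=j(k\tau).
\end{equation}
For $d=2,3,4$, the discriminant of $E_{d,z}$ is $16z^2(1-z)^2$, $(z/27)^3(1-z)$, $(z/64)^2(1-z)$, respectively. In characteristic not dividing $2d$, the family has multiplicative reduction at $z=0,1$. Its Kodaira type at $z=\infty$ is $\mathrm I_2^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$, respectively.

\subsection{Outline of the proofs}
Proposition~\ref{prop:forms} gives a cusp form $f_1$ with $T_pf_1=a_p(g)f_1$ and $a_p(g)\in\Z$. Proposition~\ref{prop:moment} rewrites $H_{A,B}-AB(-1)q$ in terms of the numbers $H_A(z)^2-q$, which are the Frobenius traces on $\Sym^2H^1(E_{d,z})$. Up to the sign $\varepsilon_{d,e}(p)$, the result is the trace of Frobenius on a two-dimensional cohomology group in which $f_1$ defines a class. The characteristic polynomial of Frobenius is real, and it shares a non-real root with $Y^2-a_p(g)Y+p^3$. So the two polynomials coincide, which is Theorem~\ref{thm:H}. Theorem~\ref{thm:Galois} follows up to two characters modulo $12$, and the primes $5$ and $7$ determine these.

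\section{The \texorpdfstring{$\Gfam_{d,e}$}{G(d,e)} families and their Hecke operators}\label{sec:forms}

Fix a divisor $e>1$ of $M_d$. For $0<i<e$ prime to $e$, define
\[
\BG_d(i/e)=h^{i/e}\Phi,\qquad f_i(\tau)=\BG_d(i/e)(e\tau)\in\nq^i\bigl(1+\nq^e\Z[[\nq^e]]\bigr).
\]
The space $\Gfam_{d,e}$ is the span of the $f_i$. Their leading exponents are distinct, so it has dimension $\varphi(e)$.

These are the forms of \cite{GLRT}. For $d=2$ the formula is the one in the first appendix there. For $d=3,4$ they are written there as $h^{i/e}E_{2,N}^2/(1-ch)$, where $E_{2,N}$ is the weight-$2$ Eisenstein series on $\Gamma_0(N)$ with constant term $1$. Comparing divisors gives $E_{2,N}^2=(1-ch)\Phi$. For $d=4$ they are also the functions $\mathbb K_4$ of Maity and Barman \cite{MB}.

The idea of completing eta-products to eigenforms in this way is found in Gordon and Hughes \cite{GH}. The following argument treats all pairs $(d,e)$ at once.

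\begin{proposition}\label{prop:forms}
Put $L=Ne^2$ and $\xi=\chi_k^{M_d/e}$.
\begin{enumerate}
\item The function $u(\tau)=h(e\tau)^{1/e}\in\Z[[\nq]]$ is modular on $\Gamma_0(L)$ with character $\xi$, and $f_i\in S_4(\Gamma_0(L),\xi)$.
\item If $p\nmid de$ is prime and $i'\equiv pi\pmod e$, then $T_pf_i\in\Z f_{i'}$.
\item If $p\equiv1\pmod M$ is prime, then $\xi(p)=1$ and $c^{(p-1)/e}\equiv\pm1\pmod p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An eta-quotient $\prod_{m\mid L}\eta_m^{r_m}$ of weight $0$, with $r_m\in\Z$, is modular on $\Gamma_0(L)$ if $24$ divides both $\sum mr_m$ and $\sum(L/m)r_m$. Its character is then $\chi_s$ with $s=\prod m^{r_m}$ \cite[Theorem 1.64]{Ono}. For $u$, the exponents are integers because $e\mid M_d$. The first sum is $24$, the second is $0$ or $-24$, and $s=k^{M_d/e}$.

Hence $f_i=u^i\Phi(e\tau)$ has character $\xi^i$. This equals $\xi$, since $\xi\ne1$ forces $e$ to be even and $i$ to be odd. The orders of $\BG_d(i/e)$ at $h=0,\infty,1/c$ are
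\begin{equation}\label{eq:orders}
i/e,\qquad 1-i/e,\qquad 4/d-1,
\end{equation}
and it has no other zeros. In particular it vanishes at every cusp.

(2) The root $h^{1/e}$ transforms under $\Gamma_0(N)$ by a character $\nu$ with $\nu^e=1$, so $\BG_d(i/e)$ has multiplier $\nu^i$. As $N\le4$, the group $\Gamma_0(N)/\{\pm1\}$ is generated by $\sm1101$ and $\sm10{-N}1$. After the rescaling $\tau\mapsto e\tau$, these become
\[
\gamma=\sm1{1/e}01\quad\text{and}\quad w_L\gamma w_L^{-1},\qquad\text{where }w_L=\sm0{-1}L0 .
\]
Suppose that $f\in S_4(\Gamma_0(L),\xi)$ satisfies $f|\gamma=\zeta f$. This says that the exponents of $f$ lie in one class $m$ modulo $e$. Since $e\mid24$, we have $p^2\equiv1\pmod e$. The formula
\[
a_n(T_pf)=a_{pn}(f)+\xi(p)p^3a_{n/p}(f)
\]
therefore shows that the exponents of $T_pf$ lie in the class $pm$. That is, $(T_pf)|\gamma=\zeta^p\,T_pf$. The same implication holds for $w_L\gamma w_L^{-1}$, because $w_L$ preserves $S_4(\Gamma_0(L),\xi)$ and commutes with $T_p$ up to the sign $\xi(p)$.

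It follows that $(T_pf_i)(\tau/e)$ is a cusp form on $\Gamma_0(N)$ with multiplier $\nu^{pi}=\nu^{i'}$. Its quotient by $\BG_d(i'/e)$ is a rational function on $X_0(N)$. The orders \eqref{eq:orders} are at most $1$ at the cusps and less than $1$ elsewhere. So the quotient has order greater than $-1$ everywhere, and is constant. The constant is the integer $a_{i'}(T_pf_i)$.

(3) If $M_d/e$ is odd, then $M$ is divisible by the conductor of $\chi_k$, which is $8$ or $12$. So $\xi(p)=1$ in all cases. By Euler's criterion, $(k^{M_d/2})^{(p-1)/e}\equiv1\pmod p$. Finally, $c^2=2^8,3^6,2^{12}$ is a power of $k^{M_d/2}=2^4,3^6,2^{12}$.
\end{proof}

\section{Character sums and quadratic equations}\label{sec:sums}

\subsection{Background}
In this section $A$ and $B$ are arbitrary nontrivial characters of $\F_q^\times$. We regard a polynomial of degree at most $2$ as a binary quadratic form.

\begin{lemma}\label{lem:quad}
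For nonzero binary quadratic forms $P,Q$ over $\F_q$,
\[
\sum_{x\in\PP^1(\F_q)}A(P(x))\ol A(Q(x))=\sum_{v\ne0}A(v)\,\phi\bigl(\disc(P-vQ)\bigr)+
\begin{cases}qA(v_0)&\text{if }P=v_0Q,\ v_0\in\F_q^\times,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Count the zeros of $P-vQ$ in $\PP^1(\F_q)$, multiply by $A(v)$, and sum over $v\ne0$. A common zero of $P$ and $Q$ contributes $\sum_vA(v)=0$, so the total is the left side. On the other hand, the number of zeros is $1+\phi(\disc(P-vQ))$, with $q$ more if $P-vQ$ is the zero form.
\end{proof}

Since $A\ne1$, we have $\gs(A\chi)\gs(\ol\chi)/\gs(A)=J(A\chi,\ol\chi)=\chi(-1)J(\ol A,\ol\chi)$. Therefore
\begin{equation}\label{eq:Jacobi}
b_A(\chi)=J(A,\ol\chi)J(\ol A,\ol\chi).
\end{equation}
By orthogonality,
\[
H_A(t)=-\sum_{xy=t}A(1-x)\ol A(1-y)=-\sum_xA(x-x^2)\ol A(x-t),
\]
and Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:Legendre}
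H_A(t)=-\sum_{v\ne0}A(v)\,\phi\bigl((1-v)^2+4vt\bigr).
\end{equation}
Up to normalization these are the Legendre sums studied by Kable \cite{Kable}. We use \eqref{eq:Legendre} to define $H_A(0)$, so that $\sum_{t\in\F_q}H_A(t)=0$. The formula also shows that $\ol{H_A(t)}=H_{\ol A}(t)=H_A(t)$. Hence $H_A(t)$ is real, and by \eqref{eq:conv} so is $H_{A,B}$.

\subsection{The length-4 sum as a second moment}

\begin{proposition}\label{prop:moment}
Put $\delta_A=1$ if $A=\phi$, and $\delta_A=q$ otherwise. Then
\[
H_{A,B}-AB(-1)\,q=-\delta_A-\sum_{z\ne0,1}B\Bigl(\frac z{z-1}\Bigr)\bigl(H_A(z)^2-q\bigr).
\]
\end{proposition}

\begin{proof}
Insert \eqref{eq:Legendre} for $H_B$ into \eqref{eq:conv}. This gives
\[
H_{A,B}=\sum_{w\ne0}B(w)S(w),\qquad S(w)=\sum_{t\ne0}H_A(t)\,\phi\bigl((1-w)^2+4w/t\bigr).
\]
By orthogonality and \eqref{eq:Jacobi}, $S(1)=-b_A(\phi)=-|J(A,\phi)|^2=-\delta_A$. Every other $w$ is $z/(z-1)$ for a unique $z\ne0,1$, and $w=-1$ corresponds to $z=\frac12$. It therefore suffices to prove
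\begin{equation}\label{eq:Clausen}
H_A(z)^2=q+qA(-1)\mathbf 1_{z=1/2}-S(w).
\end{equation}

Let $R(x)=(x-z)(x-z+1)$. Then $\disc(R(x)-vx)=(1-v)^2+4vz$. So Lemma~\ref{lem:quad} and \eqref{eq:Legendre} give $H_A(z)=-\sum_{x\ne0}A(R(x)/x)$. Multiply this by its complex conjugate, and write the second variable as $sx$:
\[
H_A(z)^2=\sum_{s\ne0}\ \sum_{x\ne0}A(sR(x))\,\ol A(R(sx)).
\]
We may let $x$ run over $\PP^1(\F_q)$, since $x=0,\infty$ add $\sum_s(A(s)+\ol A(s))=0$. Put $m=z(z-1)\ne0$. The form
\[
sR(x)-vR(sx)=s(1-vs)x^2+s(1-v)(1-2z)x+(s-v)m
\]
has discriminant $s^2\bigl((1-v)^2+4v\,m(1-s)^2/s\bigr)$. It is the zero form exactly when $s=v=1$, or when $s=v=-1$ and $z=\frac12$. Applying Lemma~\ref{lem:quad} and \eqref{eq:Legendre} once more, we get
\[
H_A(z)^2=q+qA(-1)\mathbf 1_{z=1/2}-\sum_{s\ne0}H_A\bigl(m(1-s)^2/s\bigr).
\]
The equation $m(1-s)^2=ts$ has $1+\phi(t(t+4m))$ solutions $s$, all nonzero. As $\sum_tH_A(t)=0$, the last sum equals $\sum_{t\ne0}H_A(t)\phi(1+4m/t)$. This is $S(w)$, because $m=w/(1-w)^2$.
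\end{proof}

\begin{remark}
Identity \eqref{eq:Clausen} is a form of the finite field Clausen formula of \cite{EG}. The proof above imitates the product formula for Legendre functions. Its one degenerate point, $z=\frac12$, accounts for the term $\pm p$ in Theorem~\ref{thm:H}.
\end{remark}

\section{Modularity}\label{sec:modularity}

\subsection{A two-dimensional Galois representation}
Let $K=\Q(\zeta_M)$. Fix a prime $\ell$ and an isomorphism $\ol\Q_\ell\cong\CC$, and use it to identify \'etale with singular cohomology. Let $X$ be a smooth projective curve over $K$, and $\cF$ a lisse sheaf on a dense open subset $\jmath:U\hookrightarrow X$. Put $\Hpar(X,\cF)=H^1(X_{\ol K},\jmath_*\cF)$. This $G_K$-module does not change when $U$ shrinks, and it is contravariant for nonconstant maps of curves. We write $\Fr$ for geometric Frobenius.

For a family $E$ of elliptic curves, let $\cS(E)$ be the sheaf with fibres $\Sym^2H^1(E_x)$. An isogeny induces an isomorphism of these sheaves. Over the locus $j\ne0,1728$, two families with the same $j$-invariant have canonically isomorphic sheaves. Indeed, the families are locally isomorphic, uniquely up to $\pm1$, and $-1$ acts trivially on $\Sym^2H^1$.

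We quote two standard results.

\smallskip
\noindent\textbf{(G) Grothendieck's formulas} (\cite[\S4.7]{Katz80}, \cite[Chapter 2]{Katz88}). Let $\cF$ be lisse of rank $r$ on $\PP^1\smallsetminus\{0,1,\infty\}$ over the local ring of $K$ at a prime $\fp\nmid\ell$. Then $\cF$ is tame, and $\jmath_*\cF$ and its cohomology are compatible with reduction modulo $\fp$. Suppose that $1$ is not an eigenvalue of the local monodromy at $0$, so that $H^0=H^2=0$. Then, with $q=(\mathrm N\fp)^n$,
\begin{align*}
\dim\Hpar(\PP^1,\cF)&=r-\sum_{x=0,1,\infty}\dim(\jmath_*\cF)_x,\\
\Tr\bigl(\Fr_\fp^n\mid\Hpar(\PP^1,\cF)\bigr)&=-\sum_{x\in\PP^1(\F_q)}\Tr\bigl(\Fr_x\mid(\jmath_*\cF)_x\bigr).
\end{align*}

\smallskip
\noindent\textbf{(D) The Eichler--Shimura relation and Deligne's bound} (\cite[\S\S2--4]{Deligne71}, \cite[Th\'eor\`eme 8.2]{Deligne74}). For $L\ge5$, take the model of $X_1(L)$ over $\Q$ which classifies elliptic curves with an embedding of $\mu_L$. Its function field consists of the modular functions on $\Gamma_1(L)$ with rational $\nq$-expansions \cite[\S\S9.3, 12.3]{DI}. The universal curve $\cT$ has fibres $\cT_\tau=\CC^\times/\nq^\Z$, with differential $\omega=dx/x$. For a nonzero $f\in S_4(\Gamma_0(L),\xi)$, the form $f(\tau)\,\omega^2\,d\tau$ defines a nonzero class $[f]\in\Hpar(X_1(L),\cS(\cT))$. If $p\nmid L\ell$, $\xi(p)=1$ and $T_pf=af$, then
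\[
(\Fr_p^2-a\,\Fr_p+p^3)[f]=0\qquad\text{and}\qquad|a|\le2p^{3/2}.
\]
The usual conventions for this relation differ by the diamond operator $\langle p\rangle$, which fixes $f$ here.

\smallskip
Now let $E$ be the family $E_{d,z}$ over the $z$-line $\PP^1=X_0(N)$. Adjoining $h^{1/e}$ gives a Kummer cover of this line over $K$, with group $\mu_e$. The inclusion $\mu_e\subset\CC^\times$ and its inverse define two sheaves of rank one. Let $\cL$ be the one whose holomorphic sections are the functions of $\tau$ that transform like $h^{1/e}$. Put
\[
W=\Hpar\bigl(\PP^1,\cS(E)\otimes\cL\bigr).
\]

\begin{lemma}\label{lem:trace}
The space $W$ has dimension $2$. Let $\fp$ lie above a prime $p\equiv1\pmod M$ with $p\ne\ell$, and let $q=p^n$. Let $A,B$ be the $d$th and $e$th power residue symbols modulo $\fp$, composed with the norm from $\F_q$ to $\F_p$. Then
\[
\Tr(\Fr_\fp^n\mid W)=\varepsilon_{d,e}(p)^n\bigl(H_{A,B}-AB(-1)\,q\bigr).
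\]
\end{lemma}

\begin{proof}
The sheaf $\cS(E)\otimes\cL$ has rank $3$, and it is lisse away from $z=0,1,\infty$ over $\Z[\zeta_M,1/de\ell]$. The trace function of $\cL$ is $B(h)$ or $\ol B(h)$. The claim does not change when $B$ is inverted, so we may assume the former. By Proposition~\ref{prop:forms}(3), $B(h)=\varepsilon_{d,e}(p)^nB(z/(z-1))$. We compute the stalks.

At $z\ne0,1,\infty$, the trace on $\cS(E)$ is $H_A(z)^2-q$, by \eqref{eq:count}.

At $z=0,1$, the local monodromy is unipotent on $\cS(E)$ and a nontrivial scalar on $\cL$. So $1$ is not an eigenvalue, and the stalks vanish.

At $z=\infty$, the sheaf $\cL$ is lisse with trace $\varepsilon_{d,e}(p)^n$. We claim that the inertia invariants of $\cS(E)$ form a line on which Frobenius acts by $\delta_A$. If $d=2$, then $E$ is locally a quadratic twist of a Tate curve. The invariants in $H^1$ of a Tate curve form a line with trivial Galois action, and the invariants in $\Sym^2H^1$ are its square. If $d=3,4$, the Kodaira type shows that a generator of tame inertia acts on $H^1(E)$ with eigenvalues $\zeta_d$ and $\zeta_d^{-1}$. Since $\zeta_d^2\ne1$, the invariants in $\Sym^2H^1$ are the product of the two eigenlines. As $q\equiv1\pmod d$, Frobenius preserves each eigenline. So it acts on their product by its determinant $q$. This proves the claim.

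By (G), $\dim W=3-1=2$, and the trace is $\varepsilon_{d,e}(p)^n$ times the right side of Proposition~\ref{prop:moment}.
\end{proof}

\begin{lemma}\label{lem:class}
There is a $G_K$-equivariant map $W\to\Hpar(X_1(L),\cS(\cT))$ whose image contains $[f_1]$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:forms}(1), $u$ is a rational function on $X_1(L)$ defined over $\Q$. Let $\pi:X_1(L)\to\PP^1$ be given by $h=u^e$. On the upper half-plane it is $\tau\mapsto e\tau$. The sheaf $\pi^*\cL$ is constant over $K$, since $\pi^*h$ is an $e$th power. By \eqref{eq:j}, the family $\pi^*E$ has $j$-invariant $j(ke\tau)$. So does $\cT/\mu_{ke}$, which is defined over $\Q$ because $ke\mid L$. The isogeny $\cT\to\cT/\mu_{ke}$ therefore gives an isomorphism $\pi^*(\cS(E)\otimes\cL)\cong\cS(\cT)$ over $K$, on a dense open set. The required map is $\pi^*$.

To find $[f_1]$ in its image, we work over $\CC$. By \eqref{eq:j} there are isogenies $\cT_\tau\to\cT_{k\tau}\cong E_{d,z(\tau)}$ with kernel $\mu_k$. This kernel is preserved by $\Gamma_0(N)$, since $k\mid N$. So these isogenies identify $\cS(E)$ with the usual local system $\Sym^2H^1(\cT_\tau)$ on a dense open subset of $X_0(N)$. Now $\BG_d(1/e)$ is a cusp form of weight $4$ with the multiplier of $h^{1/e}$. Hence $\BG_d(1/e)\,\omega^2\,d\tau$ takes values in $\cS(E)\otimes\cL$ and defines a class in $W$.

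The isogeny with kernel $\mu_{ke}$ is the composite $\cT_\tau\to\cT_{e\tau}\to\cT_{ke\tau}$, whose first step is $x\mapsto x^e$. Thus $\pi^*$ is computed by substituting $e\tau$ for $\tau$ and $x^e$ for $x$. It sends our class to a nonzero multiple of $[f_1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:H}}

\begin{proof}[Proof of Theorem \ref{thm:H}]
By Proposition~\ref{prop:forms}, the space $\Gfam_{d,e}$ consists of cusp forms and is stable under the $T_p$ with $p\nmid de$. These operators commute and are semisimple, so the space has a basis of eigenforms. As $a_1(f_1)=1$, at least one of them can be normalized.

Let $g$ be a normalized eigenform, let $p\equiv1\pmod M$, and put $a=a_p(g)$. Among the $f_i$, only $f_1$ has exponents congruent to $1$ modulo $e$. Hence $a=a_p(f_1)\in\Z$. By Proposition~\ref{prop:forms}, $T_pf_1=af_1$ and $\xi(p)=1$.

Choose $\ell\ne p$, and consider the monic quadratic polynomials
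\[
P(Y)=\det(Y-\Fr_\fp\mid W),\qquad Q(Y)=Y^2-aY+p^3 .
\]
The traces of $\Fr_\fp$ and $\Fr_\fp^2$ on $W$ are real by Lemma~\ref{lem:trace}, so $P\in\R[Y]$. By (D) we have $a^2\le4p^3$. The inequality is strict because $4p^3$ is not a square, so $Q$ is irreducible over $\R$.

Since $\fp$ has degree one, $\Fr_\fp$ is a Frobenius element at $p$. The nonzero class $[f_1]$ is killed by $Q(\Fr_\fp)$, by (D). It is also killed by $P(\Fr_\fp)$, by Lemma~\ref{lem:class}. So $P$ and $Q$ are not coprime, and therefore $P=Q$. In particular $\Tr(\Fr_\fp\mid W)=a$. The theorem now follows from Lemma~\ref{lem:trace} with $n=1$, because $AB(-1)=(-1)^{(p-1)/d+(p-1)/e}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Galois}}

\begin{proof}[Proof of Theorem \ref{thm:Galois}]
Since $\varkappa(3,4)=\varkappa(4,3)$, we may omit the pair $(3,4)$. This leaves the nine pairs of Table~\ref{tab:forms}, for all of which $\xi=1$. Write $f=f^\sharp_{d,e}$ and $\varsigma=\varsigma(d)\varsigma(e)$.

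We first check that $f$ is an eigenform. For $e=2$ the space $\Gfam_{d,e}$ is a line. For $(4,3)$, the form $f=f_1=\eta(3\tau)^8$ spans $S_4(\Gamma_0(9))$. In the other five cases $p=e-1$ is a prime not dividing $de$, and Proposition~\ref{prop:forms}(2) gives
\[
T_pf_p=f_1,\qquad T_pf_1=\bigl(a_{p^2}(f_1)+p^3\bigr)f_p .
\]
The listed form is $f_1+\beta f_p$ with $\beta^2=a_{p^2}(f_1)+p^3\ne0$. It spans an eigenspace of $T_p$ in $\Gfam_{d,e}$, so it is an eigenform, and so is its twist.

Next we show that
\begin{equation}\label{eq:allp}
\BH(\varkappa(d,e);1;\F_p)=a_p(f)+\varsigma(p)\,p
\end{equation}
for $p\equiv1\pmod{12}$. The numbers $16=2^4$, $-27=(\sqrt{-3})^6$ and $-64=(1+\sqrt{-1})^{12}$ show that $c$ is an $e$th power modulo $p$. Thus $\varepsilon_{d,e}(p)=1$. Also $\chi_{-3}(p)=\chi_{-4}(p)=1$, and $\varsigma(n)(p)=(-1)^{(p-1)/n}$ for $n=2,3,4,6$. So \eqref{eq:allp} is Theorem~\ref{thm:H}.

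Take $\ell=2$, and write $\sigma=\eta^{\mathrm{BCM}}_{\varkappa(d,e),\ell,1}$. By Chebotarev's theorem, $\sigma$ and $\rho_f\oplus\varsigma\epsilon_\ell$ have the same character on $G_{\Q(\zeta_{12})}$. Inducing to $G_\Q$ gives
\[
\bigoplus_\psi\psi\otimes\sigma\ \cong\ \bigoplus_\psi\psi\otimes(\rho_f\oplus\varsigma\epsilon_\ell),
\]
where $\psi$ runs over the four Dirichlet characters modulo $12$. The representation attached to a cuspidal eigenform is irreducible \cite[Theorem 2.3]{Ribet}. Comparing constituents, we find that
\[
\sigma\cong(\psi_1\otimes\rho_f)\oplus\psi_2\varsigma\epsilon_\ell
\]
for two such characters $\psi_1,\psi_2$, which take the values $\pm1$.

Table~\ref{tab:forms} shows that \eqref{eq:allp} also holds for $p=5$ and $p=7$. At these primes, therefore,
\[
(1-\psi_1(p))\,a_p(f)+(1-\psi_2(p))\,\varsigma(p)\,p=0 .
\]
No entry has $|a_p(f)|=p$. So $\psi_2(p)=1$, and $\psi_1(p)=1$ unless $a_p(f)=0$. Since $5$ and $7$ generate $(\Z/12\Z)^\times$, we get $\psi_2=1$. We also get $\psi_1=1$, except that $\psi_1=\chi_{-3}$ remains possible for $f=\eta(3\tau)^8$. All exponents of that form are $1$ modulo $3$, so this twist does not change $\rho_f$.

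Thus \eqref{eq:allp} holds for all $p>3$. By Chebotarev's theorem and semisimplicity, the asserted isomorphism holds for every $\ell$.
\end{proof}

\section{Future problems}\label{sec:future}

\begin{itemize}
\item Proposition~\ref{prop:moment} places no condition on the order of $B$, and $W$ is defined for every $e>1$. When $e\nmid M_d$, the form $\BG_d(1/e)$ need not be a congruence form. For which such $e$ is $W$ automorphic?
\item Is there a version of Proposition~\ref{prop:moment} for characters of the norm-one subgroup of $\F_{q^2}^\times$? It might treat the primes $p\equiv-1\pmod e$ directly, and remove the tables from the proof of Theorem~\ref{thm:Galois}.
\end{itemize}

\appendix
\section{Explicit forms and character sums}

We recall the formula of \cite[Theorem 1.3]{BCM} for a datum $\{\alpha,\{1,\dots,1\}\}$ defined over $\Q$, with no integer in $\alpha$. Write
\[
\prod_{a\in\alpha}\frac{Y-\exp(2\pi\sqrt{-1}\,a)}{Y-1}=\frac{\prod_{j=1}^r(Y^{m_j}-1)}{\prod_{j=1}^s(Y^{n_j}-1)} .
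\]
The character sum at $t$ is $\frac1{1-q}\sum_\chi b(\chi)\chi(t)$, where $b(1)=1$ and, for $\chi\ne1$,
\begin{equation}\label{eq:BCM}
b(\chi)=(-1)^{r+s}\,q^{\#\{j\,:\,\chi^{n_j}=1\}-r}\prod_{j=1}^r\ol\chi^{\,m_j}(m_j)\,\gs(\chi^{m_j})\prod_{j=1}^s\chi^{n_j}(-n_j)\,\gs(\ol\chi^{\,n_j}).
\end{equation}
This expression is multiplicative under unions of data. So the coefficient for $\varkappa(d,e)$ is $b_db_e$, and as in \eqref{eq:conv},
\begin{equation}\label{eq:convBCM}
\BH(\varkappa(d,e);1;\F_p)=-\sum_{t\ne0}H_d(t)H_e(1/t).
\end{equation}
Table~\ref{tab:H} lists $H_n(t)$ for $p=5,7$. The entries with $t\ne1$ are the point counts \eqref{eq:count}. The entry at $t=1$ follows from $\sum_{t\ne0}H_n(t)=-b_n(1)=-1$.

\begin{table}[ht]
\[
\begin{array}{c|rrrr|rrrrrr}
&\multicolumn{4}{c|}{p=5}&\multicolumn{6}{c}{p=7}\\
t&1&2&3&4&1&2&3&4&5&6\\\hline
H_2&1&-2&2&-2&-1&0&-4&0&4&0\\
H_3&-1&-3&0&3&1&-1&2&-4&2&-1\\
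H_4&-1&2&0&-2&-1&4&2&0&-2&-4\\
H_6&1&1&-4&1&-1&-3&2&0&-2&3
\end{array}
\]
\caption{The sums $H_n(t)$ over $\F_5$ and $\F_7$}\label{tab:H}
\end{table}

In Table~\ref{tab:forms}, the forms $g_{d,e}$ are those chosen in \cite{GLRT}. Their coefficients come from the first five terms of the products $h^{i/e}\Phi$. The columns $\BH_5$ and $\BH_7$ are the sums \eqref{eq:convBCM}, computed from Table~\ref{tab:H}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|r|rr|c|rr}
(d,e)&g_{d,e}&a_{(e-1)^2}(f_1)&a_5(f^\sharp_{d,e})&a_7(f^\sharp_{d,e})&\varsigma(d)\varsigma(e)&\BH_5&\BH_7\\\hline
(2,2)&f_1&&-2&24&1&3&31\\
(2,4)&f_1+4f_3&-11&-2&-24&\chi_2&-7&-17\\
(3,2)&f_1&&18&8&\chi_3&13&1\\
(3,3)&f_1+3f_2&1&-15&-25&1&-10&-18\\
(3,6)&f_1+9f_5&-44&-9&-1&\chi_3&-14&-8\\
(4,2)&f_1&&-2&-24&\chi_2&-7&-17\\
(4,3)&f_1&&0&20&\chi_6&5&13\\
(4,4)&f_1+8f_3&37&-10&-16&1&-5&-9\\
(4,6)&f_1+16f_5&131&16&12&\chi_2&11&19
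\end{array}
\]
\caption{The eigenforms of Theorem~\ref{thm:Galois}}\label{tab:forms}
\end{table}

\begin{thebibliography}{99}

\bibitem{AO} S. Ahlgren and K. Ono, \emph{Modularity of a certain Calabi--Yau threefold}, Monatsh. Math. \textbf{129} (2000), 177--190.

\bibitem{AGLT} M. Allen, B. Grove, L. Long and F.-T. Tu, \emph{The explicit hypergeometric-modularity method I}, Adv. Math. (2025), Paper No. 110411.

\bibitem{ALL} A. O. L. Atkin, W.-C. W. Li and L. Long, \emph{On Atkin and Swinnerton-Dyer congruence relations (2)}, Math. Ann. \textbf{340} (2008), 335--358.

\bibitem{BCM} F. Beukers, H. Cohen and A. Mellit, \emph{Finite hypergeometric functions}, Pure Appl. Math. Q. \textbf{11} (2015), 559--589.

\bibitem{Deligne71} P. Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, Exp. 355, Lecture Notes in Math. \textbf{179}, Springer, 1971, 139--172.

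\bibitem{Deligne74} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, Amer. Math. Soc., 1995, 39--133.

\bibitem{EG} R. Evans and J. Greene, \emph{Clausen's theorem and hypergeometric functions over finite fields}, Finite Fields Appl. \textbf{15} (2009), 97--109.

\bibitem{GH} B. Gordon and K. Hughes, \emph{Multiplicative properties of $\eta$-products. II}, Contemp. Math. \textbf{143}, Amer. Math. Soc., 1993, 415--430.

\bibitem{GLRT} B. Grove, L. Long, E. Rosen and F.-T. Tu, \emph{The explicit hypergeometric modularity method III}, arXiv:2607.25173v1 (2026).

\bibitem{HLLT} J. W. Hoffman, W.-C. W. Li, L. Long and F.-T. Tu, \emph{Traces of Hecke operators via hypergeometric character sums}, arXiv:2408.02918 (2024).

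\bibitem{Kable} A. C. Kable, \emph{Legendre sums, Soto-Andrade sums and Kloosterman sums}, Pacific J. Math. \textbf{206} (2002), 139--157.

\bibitem{Katz80} N. M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79}, Soc. Math. France, 1980.

\bibitem{Katz88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. \textbf{116}, Princeton Univ. Press, 1988.

\bibitem{LLT} W.-C. W. Li, L. Long and F.-T. Tu, \emph{A Whipple ${}_7F_6$ formula revisited}, La Matematica \textbf{1} (2022), 480--530.

\bibitem{LTYZ} L. Long, F.-T. Tu, N. Yui and W. Zudilin, \emph{Supercongruences for rigid hypergeometric Calabi--Yau threefolds}, Adv. Math. \textbf{393} (2021), Paper No. 108058.

\bibitem{MB} S. Maity and R. Barman, \emph{Explicit hypergeometric modularity of certain weight two and four Hecke eigenforms}, arXiv:2604.02723 (2026).

\bibitem{Ono} K. Ono, \emph{The web of modularity}, CBMS Regional Conf. Ser. in Math. \textbf{102}, Amer. Math. Soc., 2004.

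\bibitem{Ribet} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem{Scholl} A. J. Scholl, \emph{The $\ell$-adic representations attached to a certain noncongruence subgroup}, J. Reine Angew. Math. \textbf{392} (1988), 1--15.

\bibitem{Zagier} D. Zagier, \emph{The arithmetic and topology of differential equations}, European Congress of Mathematics, Eur. Math. Soc., 2018, 717--776.

\end{thebibliography}

\end{document}
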